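\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\red}{\mathrm{red}}
\newcommand{\blue}{\mathrm{blue}}

\begin{document}

\title{On the Multiplicities of Complete Subgraphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feige, Kenyon and Kogan proved that every $2$-coloring of the edges of a complete graph on $n$ vertices has at least $n^{(\frac14-o(1))\log n}$ monochromatic complete subgraphs of some size $r$ with
\[
0.3\log n<r<0.7\log n .
\]
We give a short, self-contained proof of this theorem, including the range of $r$. It consists of a single run of the Erd\H{o}s--Szekeres process, with one rule for choosing the next vertex and one rule for choosing the next color.

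With one more estimate, the same argument narrows the range to $(\frac13-o(1))\log n\le r\le\frac23\log n$. It also raises their bound for the size $\frac12\log n$ from $n^{\frac17\log n}$ to $n^{0.18\log n}$.
\end{abstract}

\section{Introduction}

Color each edge of a complete graph on $n$ vertices red or blue. How large a monochromatic complete subgraph must appear? Erd\H{o}s and Szekeres~\cite{ES} found one of size about $\frac12\log n$ by repeatedly picking a vertex and passing to its red or its blue neighborhood. Ramsey multiplicity asks how \emph{many} monochromatic complete subgraphs must appear. We show that the main theorem of Feige, Kenyon and Kogan~\cite{FKK} on this question can be read off from one run of the same process.

\subsection{Main results}

The following is Theorem~1.1 of~\cite{FKK}. It is stated there for $n$ a power of $2$, with $o(t^2)$ in place of $O(t\log t)$. Sections~\ref{sec:path} and~\ref{sec:count} contain the whole proof.

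\begin{thm}\label{thm:main}
Let $n$ be sufficiently large and let $t=\log n$. For every $2$-coloring $G$ of the complete graph on $n$ vertices there is an integer $r$ with
\[
0.3t<r<0.7t
\]
such that $G$ has at least $2^{t^2/4-O(t\log t)}$ monochromatic complete subgraphs of size $r$.
\end{thm}

The proof in~\cite{FKK} records many runs of the process in a tree, prunes the tree until each level has one color, and counts paths. To control $r$, it distinguishes cases by the weights of the red and blue levels. In one of these cases it rebuilds the lower part of the tree with a different bias and splits into further subcases. Two choices make all this unnecessary.

\begin{itemize}
\item We pick a vertex that lies in only a small fraction of the complete subgraphs of each color and each size. One run then gives a count, so there is no tree and no pruning.
\item We pick the color by Laplace's rule of succession. Up to a factor $O(\log n)$, this keeps as many vertices as any fixed bias would guarantee for the same sequence of colors. So there is no bias to tune and no second run.
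\end{itemize}

\subsection{Additional results}

In Section~\ref{sec:revisited} we use the same construction to strengthen two results of~\cite{FKK}. The first improvement is a narrower range of sizes.

\begin{thm}\label{thm:third}
Theorem~\ref{thm:main} holds with $\frac13t-O(\log t)\le r\le\frac23t$.
\end{thm}

The second concerns the size exactly $t/2$, for which \cite[Theorem~1.7]{FKK} gives $2^{t^2/7}$.

\begin{thm}\label{thm:half}
For every integer $k\ge1$, every $2$-coloring of the complete graph on $4^k$ vertices has at least $e^{k^2/2}/(4k)^{3k}$ monochromatic complete subgraphs of size $k$. For large $t=2k$ this exceeds $2^{0.18t^2}$.
\end{thm}

\subsection{Notes, Definitions, and Background}

Logarithms are to base $2$, except for the natural logarithm $\ln$. Throughout, $G$ is a red/blue coloring of the edges of the complete graph on a set $V$ of $n$ vertices. For a color $c$, let $N_c(v)$ be the set of vertices joined to $v$ in color $c$.

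For $S\subseteq V$, let $M_c(S,k)$ be the number of $k$-element subsets of $S$ all of whose edges have color $c$. Thus $M_c(S,1)=|S|$, and $M_c(S,0)=1$ even when $S$ is empty. Enlarging $S$ cannot decrease $M_c(S,k)$.

We use the bound $\binom dj\le2^d$ and one other consequence of the binomial theorem:
\begin{equation}\label{eq:binom}
\binom{a+j}{j}p^j(1-p)^a\le1\qquad(0\le p\le1).
\end{equation}

\subsection{Related Work}

Sz\'ekely~\cite{Sz} showed that the least possible total number of monochromatic complete subgraphs lies between $n^{0.1576\log n}$ and $n^{(\frac12+o(1))\log n}$. The constant $\frac14$ and the range of sizes are due to Feige, Kenyon and Kogan~\cite{FKK}, whose paper is the closest to this one. We keep three of their ideas: bounding a count by a product of neighborhood sizes (their Lemma~2.9), multiplying the red count by the blue count, and using bias when the colors are unbalanced. They also average over vertices in their Section~7.1, there to delete a vertex that lies in many monochromatic complete subgraphs.

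Bal, Cutler and Pebody~\cite[Section~3]{BCP} gave a short version of the path counting in~\cite{FKK}, for any number of colors. It yields the constant $\frac14$ for the total count, but not the range of sizes. With unbiased trees, \cite[Theorem~3.6]{FKK} obtains the wider range $(1-1/\sqrt2)t\le r\le t/\sqrt2$. The long part of the proof in~\cite{FKK} is the passage from that range to $0.3t<r<0.7t$. Here it is Case~2 in Section~\ref{sec:count}.

Thresholds that depend on the numbers of red and blue steps go back to~\cite{ES}. Conlon~\cite{Con} optimized them for counting, and proved that for fixed $k$ and large $n$ there are at least $n^k/C^{(1+o(1))k^2}$ monochromatic complete subgraphs of size $k$, where $C\approx2.18$. His statement does not cover $k=\frac12\log n$, although formally substituting this value would give a better constant than Theorem~\ref{thm:half}. Our thresholds are those of Laplace's rule, or equivalently P\'olya's urn. That this rule competes with all fixed biases at once is a standard fact in universal coding~\cite[Chapter~13]{CT}.

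The paper~\cite{FKK} also has conditional results on colorings whose largest monochromatic complete subgraph has size $(\frac12+o(1))\log n$. We do not revisit these. Campos, Griffiths, Morris and Sahasrabudhe~\cite{CGMS} have since shown that the diagonal Ramsey number satisfies $R(k)\le(4-\epsilon)^k$ for some $\epsilon>0$ and all large $k$, so such colorings do not exist. None of the results cited in this subsection is used in our proofs.

\section{The construction of a Ramsey path}\label{sec:path}

We build one chain of sets $V=S_0\supseteq S_1\supseteq\dots\supseteq S_m$. At step $d$, where $0\le d<m$, we choose a vertex $v\in S_d$ and a color $c$, and put $S_{d+1}=S_d\cap N_c(v)$. We call $c$ the color of step $d$.

\subsection{Choosing the vertex}

\begin{lem}\label{lem:vertex}
Let $m\ge1$ be an integer. Every nonempty $S\subseteq V$ contains a vertex $v$ such that, for both colors $c$ and all $1\le k\le m$,
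\[
M_c(S,k)\ \ge\ \frac{|S|}{2m^2}\,M_c\bigl(S\cap N_c(v),k-1\bigr).
\]
\end{lem}

\begin{proof}
Of the sets counted by $M_c(S,k)$, exactly $M_c(S\cap N_c(v),k-1)$ contain a given $v\in S$. So if $M_c(S,k)=0$, both sides vanish. For each of the at most $2m$ other pairs $(c,k)$, let $p_{c,k}(v)$ be the fraction of these sets that contain $v$. Then $\sum_{v\in S}p_{c,k}(v)=k\le m$. Hence some $v\in S$ has $\sum_{c,k}p_{c,k}(v)\le2m^2/|S|$, and in particular $p_{c,k}(v)\le 2m^2/|S|$ for each pair.
\end{proof}

\subsection{Choosing the color}

\begin{lem}\label{lem:path}
Let $m\ge1$ be an integer with $n\ge4m^32^m$. The steps $0,1,\dots,m-1$ can be colored red and blue so that, whenever $d_0<\dots<d_{k-1}$ are the first $k$ steps of a color $c$,
\begin{equation}\label{eq:key}
M_c(V,k)\ \ge\ \prod_{j=0}^{k-1}\frac{2^m}{\binom{d_j}{j}} .
\end{equation}
\end{lem}

\begin{proof}
The weights $w(a,b)=a!\,b!/(a+b+1)!$ satisfy
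\begin{equation}\label{eq:w}
w(0,0)=1,\qquad w(a,b)=w(a+1,b)+w(a,b+1).
\end{equation}
We build the chain so that after $a$ red and $b$ blue steps, with $d=a+b$,
\begin{equation}\label{eq:inv}
|S_d|+1\ \ge\ n\,w(a,b).
\end{equation}
This holds for $S_0=V$. Suppose that it holds for some $d<m$. Its right side equals $n/\bigl((d+1)\binom da\bigr)\ge4m^22^m/\binom da\ge2$, so
\begin{equation}\label{eq:size}
\frac{|S_d|}{2m^2}\ \ge\ \frac{2^m}{\binom da}=\frac{2^m}{\binom db}.
\end{equation}
In particular $S_d$ is nonempty. Choose $v\in S_d$ by Lemma~\ref{lem:vertex}. Since
\[
\bigl(|S_d\cap N_{\red}(v)|+1\bigr)+\bigl(|S_d\cap N_{\blue}(v)|+1\bigr)
=|S_d|+1\ \ge\ n\,w(a+1,b)+n\,w(a,b+1),
\]
one of the two colors preserves~\eqref{eq:inv}. We give step $d$ that color.

Now let $d_0<\dots<d_{k-1}$ be the first $k$ steps of color $c$. By the choice of the vertex at step $d_j$,
\[
M_c(S_{d_j},k-j)\ \ge\ \frac{|S_{d_j}|}{2m^2}\,M_c(S_{d_j+1},k-j-1).
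\]
The sets are nested and $M_c(\cdot,0)=1$, so these $k$ inequalities combine to give
\begin{equation}\label{eq:prod}
M_c(V,k)\ \ge\ \prod_{j=0}^{k-1}\frac{|S_{d_j}|}{2m^2}.
\end{equation}
Exactly $j$ steps of color $c$ precede step $d_j$, so~\eqref{eq:size} turns this into~\eqref{eq:key}.
\end{proof}

\section{Counting Monochromatic Complete Subgraphs}\label{sec:count}

We first prove a form of Theorem~\ref{thm:main} with no error term.

\begin{thm}\label{thm:exact}
Let $m=13s$ for a positive integer $s$, and let $n\ge4m^32^m$. Then $M_c(V,r)\ge2^{m^2/4}$ for some color $c$ and some $r$ with $4s\le r\le9s$.
\end{thm}

\begin{proof}
Color the steps by Lemma~\ref{lem:path}, and let there be $a$ red and $b$ blue steps. Then $a+b=13s$, and by symmetry we may assume that $a\le b$.

\medskip\noindent\textbf{Case 1: $a\ge4s$.}
Both $a$ and $b$ lie in $[4s,9s]$. Apply~\eqref{eq:key} to all the red steps and to all the blue steps. Step $d$ contributes a factor of at least $2^{m-d}$, so
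\[
M_{\red}(V,a)\,M_{\blue}(V,b)\ \ge\ \prod_{d=0}^{m-1}2^{m-d}\ \ge\ 2^{m^2/2}.
\]
One of the two counts is therefore at least $2^{m^2/4}$.

\medskip\noindent\textbf{Case 2: $a<4s$.}
There are more than $9s$ blue steps, and the first $9s$ of them satisfy $d_j\le4s+j$. Hence $\binom{d_j}{j}\le2^{4s+j}$. By~\eqref{eq:binom} with $p=\frac14$ we also have
\[
\binom{d_j}{j}\le\binom{4s+j}{j}\le4^j\Bigl(\frac43\Bigr)^{4s}\le2^{2s+2j}.
\]
So the factor with index $j$ in~\eqref{eq:key} is at least $2^{9s-j}$, and also at least $2^{(9s-j)+(2s-j)}$. Using the second bound for $j<2s$ and the first for the other $j$, we get
\[
\log M_{\blue}(V,9s)\ \ge\ \sum_{j=0}^{9s-1}(9s-j)+\sum_{j=0}^{2s-1}(2s-j)
\ \ge\ \frac{81+4}{2}\,s^2\ >\ \frac{169}{4}\,s^2=\frac{m^2}{4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:exact} with $m$ the largest multiple of $13$ for which $4m^32^m\le n$. Then $m=t-O(\log t)$, so $m^2/4=t^2/4-O(t\log t)$. Since $0.3<\frac4{13}$ and $\frac9{13}<0.7$, we have $0.3t<r<0.7t$ for large $n$.
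\end{proof}

\section{The count revisited}\label{sec:revisited}

Case~2 used a rough bound on a product of binomial coefficients. The additional results follow from two sharper bounds, valid for all positive integers $s$ and proved in Appendix~\ref{app}:
\begin{equation}\label{eq:sharp}
\prod_{j=0}^{2s-1}\binom{s+j}{j}\le2^{3.7s^2},
\qquad
\prod_{j=0}^{s-1}\binom{s+j}{j}\le4^{s^2}e^{-s^2/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:third}]
Apply Lemma~\ref{lem:path} with $m=3s$ the largest multiple of $3$ for which $4m^32^m\le n$. Again $m=t-O(\log t)$. If each color has at least $s$ steps, the argument of Case~1 gives $M_c(V,r)\ge2^{m^2/4}$ for some $c$ and some $s\le r\le2s$. Otherwise some color $c$ has more than $2s$ steps, and these satisfy $d_j\le s+j$. By~\eqref{eq:key} and~\eqref{eq:sharp},
\[
\log M_c(V,2s)\ \ge\ 6s^2-3.7s^2\ >\ \frac94s^2=\frac{m^2}{4}.\qedhere
\]
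\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Let $n=4^k$ and $m=2k-1$. Carry out the construction in the proof of Lemma~\ref{lem:path} with the weights
\[
w'(a,b)=\tfrac12\bigl(w(a,b)+2^{-a-b}\bigr),
\]
which also satisfy~\eqref{eq:w}. For $d=a+b\le2k-2$ we have $n\,w'(a,b)\ge 4^k2^{-d-1}\ge2$. In place of~\eqref{eq:size}, the invariant $|S_d|+1\ge n\,w'(a,b)$ therefore gives
\[
|S_d|\ \ge\ \frac{n\,w'(a,b)}{2}\ \ge\ \frac{n\,w(a,b)}{4}\ \ge\ \frac{4^k}{4m\binom da}.
\]
So $S_d$ is nonempty and all $m$ steps can be made. Some color $c$ has at least $k$ steps, and the other has fewer than $k$. The first $k$ steps of color $c$ thus satisfy $d_j\le k+j$. By~\eqref{eq:prod} and~\eqref{eq:sharp},
\[
M_c(V,k)\ \ge\ \prod_{j=0}^{k-1}\frac{4^k}{8m^3\binom{k+j}{j}}\ \ge\ \frac{e^{k^2/2}}{(4k)^{3k}}.
\]
The last assertion of the theorem holds because $\frac18\log e>0.1803$.
\end{proof}

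\appendix
\section{An estimate needed for Section~\ref{sec:revisited}}\label{app}

\begin{lem}\label{lem:int}
For all positive integers $a$ and $b$,
\[
\sum_{j=0}^{b-1}\ln\binom{a+j}{j}
\ \le\ \frac12\Bigl((a+b)^2\ln(a+b)-(a^2+2ab)\ln a-b^2\ln b-ab\Bigr).
\]
\end{lem}

\begin{proof}
Let $f(y)=(a+y)\ln(a+y)-a\ln a-y\ln y$, with $f(0)=0$. Taking $p=j/(a+j)$ in~\eqref{eq:binom} gives $\ln\binom{a+j}{j}\le f(j)$. Since $f'(y)=\ln(1+a/y)>0$, the sum is at most $\int_0^bf(y)\,dy$. This integral equals the right side, because $\frac12x^2\ln x-\frac14x^2$ is an antiderivative of $x\ln x$.
\end{proof}

For $(a,b)=(s,2s)$ the right side is $\bigl(\frac92\ln3-2\ln2-1\bigr)s^2<2.56s^2<(3.7\ln2)s^2$. For $(a,b)=(s,s)$ it is $\bigl(\ln4-\frac12\bigr)s^2$. These are the two bounds in~\eqref{eq:sharp}.

\end{document}
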